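\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{fullpage,amsmath,amsthm,amssymb,enumitem,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\eg}{\mathbf{eg}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\cI}{\mathcal I}
\newcommand{\cF}{\mathcal F}

\title{Well-quasi-ordering graphs embedded on surfaces\\ by homomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Garijo, Goodall and Vena defined homomorphisms between cellularly embedded graphs (maps), proved that the resulting order has no dense interval, and asked whether an infinite antichain of maps can have a common upper bound. We show that it cannot. More generally, we determine exactly which sets of maps are well-quasi-ordered by the reverse of the homomorphism order: for connected maps, they are the sets on which the genus and the number of faces of odd degree are bounded. It follows that below any map all antichains and all ascending chains are finite, that every core has finitely many lower covers, and that every map has a finite homomorphism duality once these two parameters are bounded.
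\end{abstract}

\tableofcontents

\section{Introduction}

Ordering structures by the existence of a homomorphism tends to produce a very complicated poset. For graphs, every non-trivial interval of this order contains a copy of every countable poset~\cite{FHLN}, and there are infinite antichains already among the graphs that map to a fixed odd cycle~\cite{HN}.

Garijo, Goodall and Vena~\cite{GGV} introduced homomorphisms between maps, that is, between graphs cellularly embedded in surfaces. These identify vertices across faces and merge edges that bound a face of degree two, and so leave the surface unchanged. After characterizing the cores of this order, they proved that it has no dense interval. They also studied the set $\cF(B)$ of maps having a homomorphism to a given map $B$. They found arbitrarily large finite antichains in these sets, with $B$ depending on the size of the antichain, and ended by asking whether some $\cF(B)$ contains an infinite one.

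We answer this question by settling a more general one. Let $\mu(M)$ count the faces of odd degree of a map $M$, not counting the first two in each connected component. Our main result (Theorem~\ref{thm:main}) is that a set of maps has the property that each of its infinite sequences $M_1,M_2,\dots$ contains a pair $i<j$ with $M_j\to M_i$ if and only if the Euler genus and $\mu$ are bounded on it. Nothing is assumed about connectivity, orientability or degrees. Both parameters are bounded on $\cF(B)$, so $\cF(B)$ has no infinite antichain and no infinite ascending chain. The second of these conclusions strengthens the absence of dense intervals.

The problem is closely related to graph minors. In a bipartite quadrangulation, folding up a face amounts to deleting or contracting an edge of the graph formed by the diagonals that join one colour class. Medina, Mohar and Salazar~\cite{MMS} and Lunel and Maria~\cite{LM} proved that plane graphs are well-quasi-ordered by embedded minors. Cavallaro, Kawarabayashi and Kreutzer proved well-quasi-ordering under strong immersion for Eulerian digraphs of degree at most four that are Eulerian embeddable in a fixed surface~\cite{CKK1}, and for those of bounded carving width~\cite{CKK2}. The embedded graphs in these results correspond to bipartite quadrangulations. We have to deal also with faces of unbounded degree, with faces of odd degree, and with quadrangulations that are not bipartite, where there is no graph of diagonals to work with.

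The one deep result that we use is the labelled graph minor theorem of Robertson and Seymour~\cite{GM23}, and we apply it only to planar graphs. Our induction on the surface and on the labels, with separate treatment of what lies near the boundary, is modelled on~\cite{GM19}. Lemma~\ref{lem:routing} is an analogue of the disjoint paths theorem of~\cite{GM7}, proved by prescribing homotopy classes in the spirit of Schrijver~\cite{Sch}.

The paper is organized as follows. Section~\ref{sec:maps} recalls map homomorphisms and gives a way of producing them by drawing a dual graph. Section~\ref{sec:diagrams} proves a well-quasi-ordering theorem for labelled $4$-regular graphs on a surface, ordered by smoothing. In Section~\ref{sec:poset} we encode arbitrary maps by such graphs, prove the main theorem, and draw its consequences for the poset of cores.

\section{Maps}\label{sec:maps}

A \emph{map} is a finite graph, with loops and parallel edges allowed, each component of which is cellularly embedded in a closed surface of its own. Its Euler genus $\eg(M)$ is the sum of the Euler genera of these surfaces. The \emph{signed genus} of~\cite{GGV} records $\eg(M)$ and whether all the surfaces are orientable. The dual of a connected map $M$ is denoted by $M^*$.

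\subsection{Homomorphisms}

\begin{definition}[{\cite[Section 3]{GGV}}]
A \emph{vertex gluing} identifies two distinct vertices that lie on a common face or in different components, by inserting an edge between them (across that face, or as a bridge) and contracting it. A \emph{duplicate edge gluing} deletes one of two edges that bound a face of degree two. We write $M\to N$ if a sequence of gluings turns $M$ into a copy of a submap of $N$ that has the same signed genus as $N$.
\end{definition}

We take two facts from~\cite[Sections 2.1 and 3.3]{GGV}. The relation $\to$ is transitive, and a map is recovered from a submap of the same signed genus by adding isolated vertices, bridges, and edges that split a face. Two maps are \emph{equivalent} if each has a homomorphism to the other, and each equivalence class contains a unique core. We write $M<N$ if $M\to N$ and $N\not\to M$.

A face or vertex is \emph{odd} if its degree is odd. If the components of $M$ have $o_1,\dots,o_r$ odd faces, then each $o_s$ is even, and we put
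\[\mu(M)=\sum_{s=1}^r\max(o_s-2,\,0).\]

\begin{lemma}\label{lem:mu}
If $M\to N$, then $\eg(M)=\eg(N)$ and $\mu(M)\le\mu(N)$.
\end{lemma}
\begin{proof}
The genus is preserved by all the operations that lead from $M$ to $N$. An operation within a component either removes a face of degree two, or splits a face into two whose degrees have the same total parity. Neither lowers the number of odd faces. An operation joining two components merges a face of each. It lowers the total number of odd faces only when both faces are odd, and then by two. In that case each component had at least two odd faces, and $\mu$ is unchanged.
\end{proof}

Let $M$ and $N$ be connected maps on the same surface, each with at least one edge. We say that $N^*$ is \emph{drawn across} $M$ if the image of $N^*$ under some homeomorphism, together with some disjoint circles that bound discs disjoint from it, avoids the vertices of $M$ and crosses every edge of $M$ exactly once.

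\begin{lemma}\label{lem:across}
If $N^*$ is drawn across $M$, then the circles can be dispensed with, without moving the vertices of $N^*$, and $M\to N$.
\end{lemma}
\begin{proof}
Adjacent faces of $M$ meet a common component of the drawing. So if the drawing is disconnected, some face meets two components, and we can join two components by a band inside that face. The band sum of two circles is again a circle bounding a disc disjoint from $N^*$, and adding a circle to an edge changes $N^*$ only by an isotopy fixing its vertices. This removes the circles one at a time.

Each face of $N^*$ is now a disc in which $M$ appears as a set of disjoint stars. As long as a disc contains two stars, some two of them can be glued along an arc in the disc. Once every disc contains at most one star, consecutive edges crossing the same edge of $N^*$ bound a face of degree two. Gluing these edges leaves a submap of $N$, still cellularly embedded in the same surface.
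\end{proof}

\subsection{Well-quasi-orders}

For a quasi-order written as an arrow, we call a sequence $x_1,x_2,\dots$ \emph{good} if $x_j\to x_i$ for some $i<j$, and \emph{bad} otherwise. Note the direction of the arrow. A set is \emph{well-quasi-ordered} if it contains no bad sequence. In such a set every sequence has an infinite subsequence with $x_j\to x_i$ for all $i<j$, so finite products are again well-quasi-ordered. By Higman's lemma~\cite{Hig}, so are finite words, where one word maps to another if some subsequence of it does so letter by letter.

A subset $\cI$ is \emph{closed} if $x\in\cI$ and $x\to y$ imply $y\in\cI$. The closed subsets of a well-quasi-ordered set have no infinite strictly decreasing chain. Consequently, in a finite multiset of closed sets, one cannot go on forever replacing a member by finitely many (possibly no) strictly smaller ones~\cite{DM}.

\begin{theorem}[Robertson and Seymour {\cite[Section 1]{GM23}}]\label{thm:RS}
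Let $G_1,G_2,\dots$ be graphs whose vertices and edges are labelled from a well-quasi-order $\le$. Then there are $i<j$, disjoint connected subgraphs $\eta(v)$ of $G_j$ for $v\in V(G_i)$, and distinct edges $\eta(e)$ of $G_j$ for $e\in E(G_i)$, as follows. Each $\eta(v)$ contains a vertex with label at least that of $v$. If $e=uv$, then $\eta(e)$ joins $\eta(u)$ to $\eta(v)$ and has label at least that of $e$.
\end{theorem}

\section{Diagrams}\label{sec:diagrams}

In this section $S$ is a compact connected surface with non-empty boundary, and a tilde denotes a lift to its universal cover. A \emph{collar} of a boundary component $b$ is an annulus in $S$ having $b$ as one boundary curve; the other curve is \emph{parallel} to $b$. The \emph{complexity} $c(S)$ is twice the Euler genus plus the number of boundary components. It is $1$ for the disc, $2$ for the annulus, and at least $3$ otherwise.

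\subsection{Smoothing and cutting}

\begin{definition}
A \emph{diagram} on $S$ is a finite graph $X$ embedded in $S$, possibly with vertex-free circles. Its vertices are \emph{ends}, which have degree one and lie on $\partial S$, and \emph{crossings}, which have degree four, lie in the interior and carry labels in $\mathbb N$.

To \emph{smooth} a crossing is to replace it by two disjoint arcs, in either of the two ways. We write $X\Rightarrow Y$ if smoothing crossings, lowering labels and deleting circles that bound empty discs can turn $X$ into the image of $Y$ under a homeomorphism fixing $\partial S$ pointwise.
\end{definition}

Curves and graphs drawn in $S$ are taken in general position, and their \emph{length} $|\cdot|$ is the number of points that they share with $X$. This defines distances, and the \emph{perimeter} of a subsurface. The \emph{regions} of $X$ are the components of $S\setminus X$. The \emph{region graph} has a node in each region and an edge across each edge of $X$; a curve traces a walk of the same length in it. A diagram is
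\begin{itemize}[nosep]
\item \emph{cellular} if its regions are simply connected and each boundary component has an end;
\item \emph{tight} if every disc that contains a crossing has perimeter at least four, and every disc that contains two has perimeter greater than four;
\item \emph{taut at} $b$ if no curve parallel to $b$ is shorter than $b$, and \emph{taut} if this holds for every $b$.
\end{itemize}

Two diagrams with the same ends have the \emph{same parity} if their sum is null-homologous modulo $2$. There are finitely many parity classes, and smoothing preserves them. The regions of $\tilde X$ are $2$-colourable, and for two diagrams of the same parity the colourings can be chosen to agree on all of $\partial\tilde S$.

Our aim is to show that tight cellular diagrams with given ends are well-quasi-ordered by $\Rightarrow$. In a sequence $(X_j)$, all diagrams are understood to lie on one surface and to have the same ends, and \emph{bounded} means bounded independently of $j$. For a set $W$ of crossings, $X-W$ is the diagram left after removing from $S$ a small open disc around each member of $W$.

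We shall often \emph{cut} a cellular diagram along a graph $H$, each component of which meets $X\cup\partial S$. The \emph{pieces} are those components of the complement of a regular neighbourhood of $H$ that contain a crossing. They are cellular, and tight if $X$ is.

\begin{observation}\label{obs:cut}
If the members of a bad sequence of cellular diagrams are cut along graphs of bounded length, then one obtains a bad sequence by choosing a suitable piece from each of infinitely many members.
\end{observation}

Indeed, what lies outside the pieces is a bounded system of arcs, for which there are finitely many possibilities up to homeomorphisms fixing $\partial S$. On a subsequence it is constant, and smoothings of the pieces then fit together. In the same way, removing one crossing from each member of a bad sequence leaves a sequence with a bad subsequence, since the removed labels may be assumed non-decreasing.

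A crossing is \emph{$R$-near} a boundary component $b$ if it lies in a disc of perimeter at most $R$ whose boundary curve is at distance at most $R$ from $b$.

\begin{observation}\label{obs:near}
Cut $X$ along a graph $H$ of length $\ell$. Let $D$ be a disc of perimeter at most $R$ that contains no component of $H$, and that meets $H$ or is within distance $R$ of $\partial S$. Then $H$ divides $D$ into discs of perimeter at most $R+2\ell$, so the crossings in $D$ are $(R+2\ell)$-near the boundaries of their pieces.
\end{observation}

In the next two statements we allow interior vertices of any even degree. To smooth such a vertex is to replace it by a non-crossing pairing of its edges. The components left after smoothing every vertex are called \emph{strands}.

\begin{observation}\label{obs:fold}
Let $\pi_1(S)$ act on a tree $T$, no non-trivial element preserving an edge. Let $f$ map the regions of $\tilde X$ equivariantly to vertices of $T$, adjacent regions going to adjacent vertices, so that each edge of $\tilde X$ lies over an edge of $T$. Then the vertices of $X$ can be smoothed so that every lifted strand lies over a single edge of $T$. In particular, closed strands are contractible.
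\end{observation}

This holds because the regions around a vertex give a closed walk in $T$, and cancelling its backtracks pairs the edges at that vertex without crossings.

\begin{lemma}\label{lem:height}
Suppose that $S$ is not a disc, that $b$ has $m\ge1$ ends, and that every closed curve homotopic to $b$ has length at least $m$. (For an annulus it suffices that $X$ be taut at $b$.) Number consecutively by integers the intervals into which the ends divide a lift $\tilde b$.
\begin{enumerate}[label=(\roman*),nosep]
\item The intervals $s$ and $t$ are at distance $|s-t|$ in $\tilde S$.
\item If $S$ is an annulus, there is an integer function $h$ on the regions of $\tilde X$ that equals $s$ at the interval $s$, differs by exactly one on adjacent regions, and increases by $m$ under the generating deck transformation.
\item If $S$ is an annulus, the vertices can be smoothed so that the strands starting on $b$ end on the other boundary component, and all closed strands are contractible.
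\end{enumerate}
\end{lemma}
\begin{proof}
A closed curve winding $k$ times around an annulus splits at its self-intersections into simple closed curves, at least $k$ of which are non-contractible. This gives the remark on tautness. Applied in the annular cover belonging to $b$, it shows that a closed curve homotopic to $b^k$ has length at least $km$. A path from $s$ to $t>s$, continued along $\tilde b$ to an interval $s+km\ge t$, projects to such a curve. This proves (i).

Put $h(x)=\min_s(s+\dist(s,x))$. By (i) the minimum exists and $h(s)=s$. All terms have the parity of $\dist(0,x)$, which gives (ii). For (iii), apply Observation~\ref{obs:fold} to $h$, and note that exactly one end on $\tilde b$ lies over each edge of the path $\mathbb Z$.
\end{proof}

\subsection{Discs and annuli}

\begin{lemma}\label{lem:disc}
Every sequence $(X_j)$ of tight cellular diagrams on a disc is good.
\end{lemma}
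\begin{proof}
We use induction on the number $2k$ of ends. If $k\le2$ there is at most one crossing, and the statement is clear. If for infinitely many $j$ a region meets the boundary in two intervals, we cut along an arc of length zero joining them and apply induction. So assume that $k\ge3$ and that there is no such region.

Colour the regions black and white, in the same way along the boundary for all $j$. Let $G_j$ have a vertex in each black region and an edge through each crossing, with the label of that crossing. The $k$ black boundary regions give \emph{roots} on the boundary. Then $X_j$ is the medial graph of $G_j$, and deleting and contracting an edge are the two smoothings of its crossing.

By tightness $G_j$ is simple, and its vertices other than roots have degree at least three. Add a wheel whose rim is the boundary of the disc and whose hub lies outside. Suppose that deleting at most two vertices leaves a component disjoint from the wheel. The curve running around this component and through the deleted vertices then has length at most four and encloses at least three crossings, which is impossible. Thus, apart from edges parallel to the rim, the enlarged graph is simple and $3$-connected. By Whitney's theorem on unique embeddings (see~\cite{MT}), the abstract rooted graph $G_j$ determines its drawing in the disc, up to a homeomorphism fixing the boundary.

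Give the roots distinct labels, incomparable with each other and with the label of the other vertices. By Theorem~\ref{thm:RS}, for some $i<j$ deletions and contractions turn $G_j$ into a rooted copy of $G_i$, with labels at least those of $G_i$, and some isolated vertices. The isolated vertices correspond to circles bounding empty discs. Since the drawing is unique, $X_j\Rightarrow X_i$.
\end{proof}

A simple closed curve in an annulus is \emph{proper} if it is non-contractible and has a crossing on each side. The \emph{girth} is the least length of a proper curve, or $\infty$ if there is none.

\begin{lemma}\label{lem:girth}
Let $(X_j)$ be a bad sequence of cellular diagrams on an annulus whose boundary components have length at most $k$, and let $m>k$. Then removing collars from infinitely many of the $X_j$ gives a bad sequence of girth at least $m$ whose boundary components have length less than $m$.
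\end{lemma}
\begin{proof}
The girth is at least $1$. So it suffices to pass from a bad sequence of girth at least $t$ to one of girth at least $t+1$, cutting only along curves of length $t$.

In each $X_j$ take a maximal family of disjoint non-contractible simple closed curves of length $t$ that cuts $X_j$ into annuli each containing a crossing. By maximality these annuli have girth at least $t+1$. We may assume that the family is non-empty, so that there is a first annulus, a last annulus, and a word of inner annuli.

Every non-contractible simple closed curve in an inner annulus is proper in $X_j$. By Lemma~\ref{lem:height}(iii), an inner annulus therefore smooths to $t$ parallel strands. Number the ends on the successive curves so that these strands join equal numbers. Smoothing in this way then deletes any chosen letter from the word. If the first, the last and the inner annuli formed three well-quasi-ordered sets, Higman's lemma would show that $(X_j)$ is good. So one of these sets contains a bad sequence.
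\end{proof}

\subsection{Thick diagrams}

\begin{definition}
A diagram on $S$ is \emph{$K$-thick} if every connected graph of length at most $K$ drawn in $S$ can be homotoped into $\partial S$; equivalently, if every such graph lies in a disc or a collar. A sequence is \emph{thick} if, for every $K$, all but finitely many of its members are $K$-thick.
\end{definition}

Every diagram on an annulus is $K$-thick for all $K$. On other surfaces, a failure of thickness allows us to simplify the surface.

\begin{lemma}\label{lem:complexity}
If a connected graph $H$ in the interior of $S$ lies in no disc or collar, then each piece $Z$ obtained by cutting along $H$ has $c(Z)<c(S)$.
\end{lemma}
\begin{proof}
The closure $U$ of $S\setminus Z$ is connected, contains $H$, and shares $r\ge1$ curves with $Z$. Additivity of the Euler characteristic gives $c(S)=c(Z)+c(U)+2r-4$. This exceeds $c(Z)$ unless $r=1$ and $U$ is a disc or a collar.
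\end{proof}

\begin{lemma}\label{lem:routing}
Let $Y$ be a cellular diagram on $S$ with $n$ crossings, all with labels at most $q$, where $c(S)+n\ge3$. There is a $K$ with the following property. If $X$ has the same ends and parity as $Y$, and has a set $W$ of $n$ crossings with labels at least $q$ such that $X-W$ is $K$-thick and taut, then $X\Rightarrow Y$.
\end{lemma}
\begin{proof}
We first reduce to $n=0$. By an isotopy, move $W$ onto the crossings of $Y$ so that the diagrams agree near these points, and remove small discs around them. In the new surface, the sum of the two diagrams is homologous to a sum of new boundary curves. Rotating $X$ by a quarter turn about such a curve adds that curve to its class, so we may assume that the parities still agree.

Thus $Y$ is a system of arcs, $c(S)\ge3$, and $X$ is $K$-thick and taut. Closed curves of length zero are then contractible. After smoothing and deleting whatever they enclose, $X$ is cellular.

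The region graph of $\tilde Y$ is a locally finite tree $T$, on whose vertices and edges $\pi_1(S)$ acts freely. For a point $x\in\tilde S$, let $g(x)\in T$ be the region of $\tilde Y$ containing it. We shall construct a map to $T$ as in Observation~\ref{obs:fold}. Let $k$ be large in terms of $Y$, and put $K=6k$.

\medskip\noindent\emph{Step 1: removing collars.}
Choose disjoint collars of the boundary components $b$, bounded by curves $C_b$ of length at most $k$. Let them contain as many crossings as possible and, subject to this, let $\sum|C_b|$ be least. Let $S'$ be the rest of the surface. From now on, $\dist$ is measured in $\tilde S'$.

By tautness some edge of $X$ leaves $C_b$ into $S'$. If it returned to $\partial S'$ without meeting a crossing, then by thickness it would cut off a disc, and pushing $C_b$ over this disc would shorten it. So it leads to a crossing. Pushing $C_b$ over this crossing adds at most two to its length, whence $|C_b|\ge k-1$. A shortest non-contractible closed curve in $S'$ may be taken simple. If its length were less than $k-1$, it would be parallel to some $C_b$ and could replace it. Hence
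\begin{equation}\label{eq:sys}
\dist(x,\gamma x)\ge k-1\qquad\text{for } x\in\tilde S' \text{ and } 1\ne\gamma\in\pi_1(S).
\end{equation}
Homotopic closed curves have lengths of equal parity, so Lemma~\ref{lem:height}(i) applies to each $C_b$ in $S'$. Moreover, points on different components of $\partial\tilde S'$ are at distance more than $4k$. Otherwise the projection of a shortest path between them, together with the curves that it joins, would violate thickness. Finally, Lemma~\ref{lem:height}(ii) provides a function $h$ on each lifted collar.

\medskip\noindent\emph{Step 2: placing $X$ on the surface.}
In the region graph of $S'$, take a forest of shortest paths to $\partial S'$. By the tree--cotree construction~\cite{Epp}, there are $1-\chi(S)$ edges which, together with the forest paths from their endpoints, cut $S'$ into a disc. Call these edges and paths the \emph{geodesics}. In each collar, draw an arc that lifts to an arc from the interval $0$ of $\tilde b$ to a point of $\tilde C_b$ where $h=0$. Let $\Lambda$ be the union of the geodesics, these arcs and the curves $C_b$.

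The graph $\Lambda$ cuts $S$ into discs, and its number of branch points is bounded in terms of $S$. There are finitely many such graphs up to homeomorphisms fixing $\partial S$, and the homeomorphisms that also preserve the parity class of $Y$ form a subgroup of finite index. After applying one of the latter to $X$, we may assume that $\Lambda$ belongs to a finite list depending only on $Y$.

A path in $\tilde S'$ of length less than $(k-1)/2$ meets at most one lift of each geodesic. Indeed, suppose that it meets a lift $P$ at $x$ and $\gamma P$ at $\gamma y$, with $\gamma\ne1$. The part of $P$ between $x$ and $y$ is no longer than the path, so $\dist(y,\gamma y)<k-1$, contrary to~\eqref{eq:sys}. The number of lifted faces of $\Lambda$ that the path meets is therefore bounded in terms of $Y$.

So there is $\kappa\ge1$, depending only on $Y$, such that $g$ varies by at most $\kappa$ on every lifted face of $\Lambda$ and along every such path. We take $k\ge16\kappa$. Subdividing a path into short ones gives
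\begin{equation}\label{eq:coarse}
\dist_T(g(x),g(y))\le\kappa+\tfrac14\dist(x,y)\qquad(x,y\in\tilde S').
\end{equation}

\medskip\noindent\emph{Step 3: the map to $T$.}
For a region $x$ in the lifted collar of $\tilde b$, let $f(x)$ be the value of $g$ on the interval $h(x)$ of $\tilde b$, and extend this equivariantly to all lifted collars. Since $X$ and $Y$ have the same parity, $f$ preserves colours. By the choice of the arcs across the collars, $\dist_T(f(x),g(x))\le\kappa+k$ on $\partial\tilde S'$. We claim that
\begin{equation}\label{eq:lip}
\dist_T(f(x),f(y))\le\dist(x,y)
\end{equation}
for $x,y\in\partial\tilde S'$. On a single component this follows from Lemma~\ref{lem:height}(i). For different components, \eqref{eq:coarse} bounds the left side by $3\kappa+2k+\frac14\dist(x,y)$, and $\dist(x,y)>4k$.

We extend $f$ to the regions of $\tilde S'$ one orbit at a time, preserving equivariance, colours and~\eqref{eq:lip}. For a new region $x$, we need a vertex $t\in T$ of the right colour that lies in each ball $B_y$ of radius $\dist(x,y)$ about a value $f(y)$ already defined, and in each set
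\[T_\gamma=\{t:\ \dist_T(t,\gamma t)\le\dist(x,\gamma x)\},\qquad\gamma\ne1.\]
Now $\dist_T(t,\gamma t)$ is the translation length of $\gamma$ plus twice the distance from $t$ to its axis, so $T_\gamma$ is a subtree. These subtrees meet pairwise:
\begin{itemize}[nosep]
\item Two balls meet by~\eqref{eq:lip}.
\item By~\eqref{eq:sys} and~\eqref{eq:coarse}, every $T_\gamma$ contains $g(x)$ and all its neighbours, where we evaluate $g$ at a fixed point of the region $x$.
\item We have $\dist_T(f(y),\gamma f(y))\le\dist(y,\gamma y)\le\dist(x,\gamma x)+2\dist(x,y)$. So at most $\dist(x,y)$ steps from $f(y)$ towards the axis of $\gamma$ lead into $T_\gamma$.
\end{itemize}
By the Helly property of subtrees, and because balls are finite, they have a common vertex $t$. If $t$ has the wrong colour, then every $B_y$ contains all neighbours of $t$. The subtree $\bigcap T_\gamma$ has more than one vertex, so it contains a neighbour of $t$, which we take instead.

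\medskip\noindent\emph{Step 4: smoothing.}
The resulting map $f$ sends adjacent regions of $\tilde X$ to adjacent vertices of $T$. Smooth $X$ as in Observation~\ref{obs:fold}. Exactly two ends lie over each edge of $T$, namely those of the corresponding arc of $\tilde Y$. So, after deleting contractible circles, we have disjoint arcs that are homotopic to those of $Y$ with endpoints fixed. Such simple arcs are ambient isotopic with $\partial S$ fixed~\cite{Eps}. Applying this to one arc at a time gives $X\Rightarrow Y$.
\end{proof}

The next lemma either finds the set $W$ required in Lemma~\ref{lem:routing}, or moves all candidates for it close to the boundary.

\begin{lemma}\label{lem:scatter}
Let $n,K,R,\ell\ge1$ and $K'=2(K+R+\ell)$. Let $X$ be a $K'$-thick cellular diagram on a surface $S$ other than a disc, and let $Z$ be obtained by removing collars of some boundary components. Suppose that $Z$ has perimeter at most $\ell$, and that every non-contractible simple closed curve in $Z$ of length at most $K$ is within distance $R$ of $\partial Z$. Then, for every set $V$ of crossings in $Z$, either
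\begin{enumerate}[label=(\alph*),nosep]
\item $X-W$ is $K$-thick for some set $W\subseteq V$ of size $n$; or
\item cutting $Z$ along a graph of length at most $nK'$ gives only discs and pieces in which every member of $V$ is $3nK'$-near the boundary.
\end{enumerate}
\end{lemma}
\begin{proof}
Call $W\subseteq V$ \emph{scattered} if no member is $K'$-near $\partial Z$, and no two members lie in a disc in $Z$ of perimeter at most $K'$.

Suppose that $W$ is scattered and has size $n$, and let $H$ be a connected graph of length at most $K$. If $H$ misses $Z$, it lies in a removed collar. If it lies in $Z$ and its cycles are contractible, it lies in a disc of perimeter at most $2K$, which contains at most one member of $W$. In both cases it lies in a disc or collar of the surface of $X-W$.

Otherwise $H$ is within distance $R$ of a component $C$ of $\partial Z$. Let $H'$ be the union of $H$, $C$ and a shortest path between them. The disc components of $Z\setminus H'$ have perimeter at most $K'$ and are within distance $K'$ of $\partial Z$, so they miss $W$. If $H'$ met a second component of $\partial Z$, then by thickness $S$ would be an annulus and all components of $Z\setminus H'$ would be discs, which is impossible. Thus $H'$ lies in a collar whose intersection with $Z$ consists of a neighbourhood of $H'$ and such discs. This collar misses $W$, and (a) holds.

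Now suppose that a maximal scattered set $W$ has size less than $n$. For $w\in W$, let $D_w\subseteq Z$ be a disc of perimeter at most $K'$ that contains $w$ and as many crossings as possible. Cut along the union of the curves $\partial D_w$. No $D_w$ contains another, so the pieces inside these discs are discs.

Let $v\in V$ lie outside all of them. By maximality of $W$, it lies in a disc $D$ of perimeter at most $K'$ that is within distance $K'$ of $\partial Z$ or contains some $w\in W$. In the first case $D$ contains no member of $W$. In the second it contains no other member, and by the choice of $D_w$ it does not contain $D_w$, so it meets $\partial D_w$. In both cases Observation~\ref{obs:near} applies, and (b) follows.
\end{proof}

\subsection{Frames}

Unboundedly many crossings can be near one boundary component. We arrange them in a row of discs of bounded perimeter, and compare these rows separately from the rest of the diagram.

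\begin{lemma}\label{lem:frame}
Let $(X_j)$ be a thick sequence of tight cellular diagrams, where $c(S)\ge3$. Let $b$ be a boundary component, and suppose that the least length of a curve parallel to $b$ at distance more than $2R$ from it tends to infinity. After passing to a subsequence, there are a constant $R'$ and collars $U_j$ of $b$, bounded by curves $F_j$, with the following properties.
\begin{enumerate}[label=(\roman*),nosep]
\item Every crossing $R$-near $b$ lies in $U_j$, every crossing in $U_j$ is $R'$-near $b$, and every point of $F_j$ is joined to $b$ by a path in $U_j$ of length at most $R'$.
\item For each $i$ and all large $j$, the part of $X_j$ in $U_j$ can be smoothed so that a smaller collar $U'_j$ carries a copy, under a homeomorphism fixing $b$, of the part of $X_i$ in $U_i$. The annulus $U_j\setminus U'_j$ then contains only arcs running across it and \emph{caps}, which join consecutive ends on $F_j$. The resulting diagram outside $U'_j$ is taut at the new boundary component.
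\end{enumerate}
\end{lemma}
\begin{proof}
Throughout, $j$ is large.

\medskip\noindent\emph{Step 1: sectors.}
Fix a point $p\in b$, and let the \emph{level} of a region be its distance from $p$. Put $\rho=2R+|b|+3$, and let $G$ be the subgraph of the region graph induced by the levels at most $\rho$. The fundamental group of $G$ is generated by loops at $p$ of length at most $2\rho+1$, so by thickness $G$ lies in a collar of $b$. Among the cycles of $G$ parallel to $b$, let $O$ cut off the largest collar.

The quadrilateral of the region graph on the outer side of an edge of $O$ has a corner outside $G$, since otherwise the collar could be enlarged. So each edge of $O$ has one endpoint at level $\rho$ and the other at level $\rho$ or $\rho-1$. We call the nodes of $O$ at level $\rho$ \emph{peaks} and the others \emph{posts}. All regions of level at most $\rho-2$ lie inside $O$, and so do all crossings $R$-near $b$. By hypothesis,
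\begin{equation}\label{eq:neck}
\text{the least length of a curve parallel to $b$, on or outside $O$, tends to infinity.}
\end{equation}

Join the nodes of $O$ to $p$ by the paths of a shortest-path tree. These stay in the collar, as otherwise it could be enlarged. Separate them into disjoint \emph{spokes} with feet next to $p$. The spokes cut the collar into discs, one for each edge of $O$, and just one of these discs contains the ends on $b$. A disc has even perimeter, so for each of the others the edge of $O$ joins a post to a peak.

Thus all but at most three edges of $O$ belong to a row of \emph{sectors}. A sector is a disc of perimeter $2\rho$, bounded by the spokes of two consecutive posts and the two edges of $O$ between them. By Lemma~\ref{lem:disc}, the set of all sectors of all the $X_j$ is well-quasi-ordered.

Apply Observation~\ref{obs:fold} to the distance from the foot of a sector, measured within that sector. It shows that each sector smooths to a \emph{blank}, which consists of $\rho-1$ parallel strands from one spoke to the other and a cap joining the two ends on $O$.

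\medskip\noindent\emph{Step 2: a minimal frame.}
A \emph{frame} is a curve parallel to $b$, on or outside $O$, that is divided alternately into $r$ \emph{free arcs} and $r$ \emph{fixed arcs}. Each free arc is the part of $O$ along a non-empty run of sectors, and fixed arcs may be trivial. The frame has \emph{type} $(\cI_1,\dots,\cI_r;\varphi)$, where the $\cI_s$ are closed sets of sectors, if the sectors along the $s$th free arc belong to $\cI_s$ and the fixed arcs have total length $\varphi$. For $r=0$, a frame is just a curve of length $\varphi$.

Some type occurs for infinitely many $j$, as $O$ itself shows. Among such types, choose one for which the multiset $\{\cI_1,\dots,\cI_r\}$ is minimal and, subject to this, $\varphi$ is least. By~\eqref{eq:neck}, $r\ge1$. Pass to the corresponding subsequence, and let $F_j$ be a frame of this type and $U_j$ its collar.

The spokes at the ends of a fixed arc cut off a disc of bounded perimeter behind it, which we call a \emph{block}. The collar $U_j$ is a union of sectors and blocks, which gives (i). By Lemma~\ref{lem:disc}, we may assume that corresponding fixed arcs have equal lengths, and that each block of $X_j$ smooths to the corresponding block of $X_i$ whenever $i<j$.

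An \emph{overpass} is a simple arc outside $U_j$ that bounds a disc together with an arc of $F_j$, which it \emph{spans}. By thickness and (i), every simple arc of bounded length outside $U_j$ with both ends on $F_j$ is an overpass. Similarly, take a bounded number of overpasses of bounded length, ending at posts or on fixed arcs. Their union with $U_j$ lies in a collar. The smallest such collar is bounded by a frame whose fixed arcs have bounded length, and whose free arcs are some of the unspanned parts of the old free arcs.

\medskip\noindent\emph{Step 3: choosing sectors.}
Fix $i$, and put $e=|F_i|$. Let $a_1,\dots,a_t$ be the sectors along the $s$th free arc of $F_i$, from left to right, and put $a_{t+1}=a_t$. In $X_j$, let $x_0$ be the left endpoint of the $s$th free arc. Given $x_{k-1}$, consider the overpasses of length at most $e+2$ that span it and end at posts or on fixed arcs. Take one reaching as far to the right as possible, and let $x_k$ be the first sector of the free arc beyond it such that $x_k\Rightarrow a_k$.

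Suppose that for infinitely many $j$ this process stops before $x_{t+1}$ is found. The overpasses chosen then give a new frame. In it, each of the other free arcs is kept, shortened or removed. The $s$th free arc is replaced by at most $t+1$ free arcs, and the sectors of each of these lie in one of the closed sets
\[\{z\in\cI_s:\ z\not\Rightarrow a_k\}\subsetneq\cI_s .\]
This contradicts the minimality of the type. So $x_1,\dots,x_{t+1}$ exist for all large $j$.

In each free arc we \emph{keep} $x_1,\dots,x_t$ and smooth them to $a_1,\dots,a_t$. We smooth all other sectors to blanks, and the blocks to those of $X_i$. Pushing $F_j$ inwards past the caps gives the collar $U'_j$ of (ii).

\medskip\noindent\emph{Step 4: tautness.}
Call an end on $F_j$ \emph{live} if it lies on a fixed arc or belongs to a kept sector. There are $e$ live ends. We claim that an overpass of length less than $e$, which does not end at the peak of a blank, is at least as long as the number of live ends that it spans.

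Suppose first that it spans an edge of a kept sector $x_k$. Extend it by one edge at each end that is a peak. By the choice of the sectors, the extension spans neither $x_{k-1}$ nor $x_{k+1}$. So the overpass spans at most the two live ends of $x_k$. Its endpoints are distinct nodes of the cycle $O$, so its length is at least one. If it spans both live ends, its endpoints are posts, and its length is even.

Suppose now that it spans no edge of a kept sector. Each free arc has a kept sector, so the span meets at most one fixed arc. If the claim failed, rerouting the frame along the overpass would lower $\varphi$ and retain the sets $\cI_s$. By minimality this happens for only finitely many $j$. The claim follows.

Finally, suppose that a curve outside $U'_j$ and parallel to $b$ has length less than $e$ in the smoothed diagram. By sliding its intersections with caps outwards, we may assume that it avoids the discs cut off by the caps. By~\eqref{eq:neck} it meets $U_j$. It therefore consists of overpasses and of parts in $U_j\setminus U'_j$, each at least as long as the number of live ends that it passes. Since the curve goes once around the collar, its length is at least $e$, a contradiction.
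\end{proof}

\subsection{Well-quasi-ordering diagrams}

For $d\in\mathbb N\cup\{\infty\}$, let $P(d)$ be the following statement.
\begin{quote}
A sequence of tight cellular diagrams, on any surface with boundary, is good if for some $R$ every crossing with label at least $d$ is $R$-near the boundary.
\end{quote}
We prove $P(d)$ by induction on $d$. In the next two lemmas $d$ is fixed, and we assume $P(q)$ for all $q<d$. A crossing is \emph{heavy} if its label is at least $d$. With each sequence as in $P(d)$ we associate a set of \emph{active} boundary components such that every heavy crossing is $R$-near an active component.

\begin{lemma}\label{lem:annulus}
Every sequence of tight cellular diagrams on an annulus with no heavy crossings is good.
\end{lemma}
\begin{proof}
Suppose that $(X_j)$ is bad. By Lemma~\ref{lem:girth}, we may assume that the girth exceeds the length of both boundary components. At each boundary component, remove a crossing-free collar whose other boundary curve is as short as possible, and pass to a bad subsequence. Now every curve parallel to a boundary component $b$, with a crossing on its far side, has length at least $|b|$. By this and tightness, $X_j-W$ is taut for every non-empty set $W$ of crossings.

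We may assume that all the $X_j$ have the same parity, and that $X_1$ has $n\ge1$ crossings, with largest label $q<d$. Let $K$ be given by Lemma~\ref{lem:routing} for $Y=X_1$. Then no $X_j$ with $j\ge2$ has a set $W$ of $n$ crossings with labels at least $q$ such that $X_j-W$ is $K$-thick.

Apply Lemma~\ref{lem:girth} to $X_2,X_3,\dots$, with $m>K$, to obtain a bad sequence of annuli $Z$. A non-contractible simple closed curve in $Z$ of length at most $K$ has no crossing on one side. By cellularity, an edge runs across that side, so the curve is at distance zero from $\partial Z$. Hence Lemma~\ref{lem:scatter} applies to the set $V$ of crossings in $Z$ with labels at least $q$, and (b) must hold. This contradicts Observation~\ref{obs:cut}, Lemma~\ref{lem:disc} and $P(q)$.
\end{proof}

\begin{lemma}\label{lem:thick}
Let $(X_j)$ be a thick sequence as in $P(d)$, with $c(S)\ge3$. Suppose that the hypothesis of Lemma~\ref{lem:frame} holds at every active component. Then $(X_j)$ is good.
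\end{lemma}
\begin{proof}
Suppose that it is bad. By thickness, for large $j$ a collar of bounded perimeter at an inactive component is far from the active components, and so has no heavy crossing. By Lemma~\ref{lem:annulus}, removing such collars leaves a sequence with a bad subsequence. Cutting along shortest parallel curves, we may therefore assume that $X_j$ is taut at each inactive component. We also assume that all the $X_j$ have the same parity.

Apply Lemma~\ref{lem:frame} at each active component. After discarding finitely many terms, the collars that it provides in each $X_j$ are disjoint. Let $Y$ be the part of $X_1$ outside its collars. It has no heavy crossing. Let it have $n$ crossings and, if $n\ge1$, largest label $q<d$. Let $K_0$ be given by Lemma~\ref{lem:routing} for $Y$, and let $K$ be large in terms of $K_0$, $R'$ and the perimeters of $Y$ and $S$.

We claim that infinitely many $X_j$ have a set $W$ of $n$ crossings with labels at least $q$ such that $X_j-W$ is $K$-thick. For $n=0$ this is the hypothesis. For $n\ge1$, obtain $Z_j$ by removing at each inactive component a collar that is bounded by a curve of length at most $K$ and contains as many crossings as possible. For large $j$, a non-contractible simple closed curve in $Z_j$ of length at most $K$ is parallel to a boundary component. If this component is inactive, no crossing lies between the curve and $\partial Z_j$, so their distance is zero. If it is active, their distance is at most $2R$. So Lemma~\ref{lem:scatter} applies. The $Z_j$ have a bad subsequence within every infinite set of indices, so by Lemma~\ref{lem:disc} and $P(q)$ outcome (b) holds only finitely often. This proves the claim.

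Take such a $j$, as large as required, and such a set $W$. By thickness of $X_j-W$, no member of $W$ is $R'$-near the boundary, so $W$ lies outside the collars $U_j$. Smooth these collars as in Lemma~\ref{lem:frame}(ii), with $i=1$. By uniqueness of collars, an isotopy fixing $\partial S$ makes each $U'_j$, with its diagram, coincide with the corresponding collar of $X_1$. The diagram $X^\circ$ outside them has the same ends as $Y$. It also has the same parity, since removing collars does not change homology.

We check that $X^\circ-W$ is $K_0$-thick. Let $H$ be a connected graph of length at most $K_0$. If $H$ avoids the annuli $U_j\setminus U'_j$, then it has the same length in $X_j-W$, and we are done. Otherwise, consider a walk in $H$ of length at most $2K_0$ that stays outside the collars $U_j$ and starts and ends on their curves $F_j$. It extends at both ends to $\partial S$ by paths of length at most $R'$. By thickness of $X_j-W$, it joins a curve $F_j$ to itself and is homotopic to a walk along that curve. Thus $H$ meets only one of the annuli. These walks and $F_j$ generate the fundamental group of the union of $H$ with that annulus, so $H$ can be homotoped into the boundary.

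The same argument shows that a curve parallel to one boundary component, and shorter than it, cannot meet the annulus $U_j\setminus U'_j$ of another component. So $X^\circ-W$ is taut: at active components by Lemma~\ref{lem:frame}(ii), at inactive components by assumption, and around the members of $W$ by tightness. Lemma~\ref{lem:routing} now gives $X^\circ\Rightarrow Y$. Hence $X_j\Rightarrow X_1$, a contradiction.
\end{proof}

\begin{theorem}\label{thm:diagrams}
On any compact surface with boundary, the tight cellular diagrams with given ends are well-quasi-ordered by $\Rightarrow$.
\end{theorem}
\begin{proof}
The theorem is $P(\infty)$, so it suffices to prove $P(d)$ assuming $P(q)$ for all $q<d$. Choose a bad sequence $(X_j)$ as in $P(d)$ with $c(S)$ least and, subject to this, with the fewest active components. By Lemma~\ref{lem:disc}, $S$ is not a disc.

\medskip\noindent\emph{Case 1: $c(S)\ge3$.}
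The sequence is thick. Otherwise infinitely many members can be cut along connected graphs of bounded length that lie in no disc or collar. By Lemma~\ref{lem:complexity} and Observations~\ref{obs:cut} and~\ref{obs:near}, this gives a bad sequence as in $P(d)$ of lower complexity.

Suppose that infinitely many members have a curve of bounded length parallel to an active component $b$ and at distance more than $2R$ from it. Cutting along this curve gives an annulus, and a copy of $S$ in which the new boundary component is inactive. This also contradicts the choice of the sequence. So Lemma~\ref{lem:thick} applies, and the sequence is good after all.

\medskip\noindent\emph{Case 2: $S$ is an annulus.}
By Lemma~\ref{lem:annulus}, some component $b$ is active. Let $b'$ be the other. The distance between them tends to infinity, since otherwise we could cut the annulus into a disc.

Call a non-contractible simple closed curve a \emph{neck} if its distance from every active component exceeds $2R$. If $b'$ is active, then the least length of a neck tends to infinity, since cutting along a neck gives two annuli with one active component each. If $b'$ is inactive, then no subsequence has necks of bounded length at bounded distance from $b$. Indeed, cutting along such a neck and a path joining it to $b$ gives a disc and an annulus without heavy crossings.

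We can therefore choose $t_j\to\infty$ so slowly that $b'$, and every neck of length at most $t_j$, are at distance more than $3t_j$ from $b$. Let $P$ be a shortest path from $b$ to $b'$, and let $v_j$ be a crossing incident with the region of $P$ at distance $t_j$ from $b$. We show that Lemma~\ref{lem:thick} applies to the diagrams $X_j-v_j$, with the new boundary component inactive. This gives the final contradiction.

Let $H$ be a connected graph of bounded length, and let $j$ be large. If $H$ lies in a disc of $S$, then it lies in a disc or collar of the new surface. Otherwise it contains a non-contractible simple closed curve, so its distance from $b$ is either bounded or greater than $2t_j$. In the first case $P$ joins $v_j$ to $b'$ without meeting $H$, and so $H$ lies in a collar of $b$ avoiding $v_j$. In the second case it lies, in the same way, in a collar of $b'$ avoiding $v_j$. Thus the new sequence is thick.

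This also shows that a curve of bounded length that is parallel to an active component in the new surface is not a neck, and lies within distance $2R$ of that component. Finally, a disc showing that a crossing is $R$-near one component does not contain $v_j$, since $P$ joins $v_j$ to the other component without meeting the boundary of the disc. So heavy crossings remain $R$-near active components, as required.
\end{proof}

\section{The poset of map cores}\label{sec:poset}

For a connected map $M$, we now measure lengths and perimeters against the dual graph $M^*$. A curve thus traces a walk of the same length in $M$.

\subsection{Reduced maps}

The next two lemmas are a dual form of the reductions behind the characterization of cores in~\cite[Sections 4.3 and 4.4]{GGV}. If $D$ is a disc of positive perimeter, let $M_D$ be the map whose dual is obtained from $M^*$ by contracting $D$ to a point.

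\begin{lemma}\label{lem:collapse}
We have $M_D\to M$. Suppose that $D$ contains a vertex $v$ of $M^*$ and no other odd vertex, and that no disc in $D$ containing $v$ has smaller perimeter. Then also $M\to M_D$.
\end{lemma}
\begin{proof}
The graph $M^*$ is drawn across $M_D$, so the first statement follows from Lemma~\ref{lem:across}. For the second, apply Lemma~\ref{lem:height}(iii) to the annulus between $\partial D$ and a small disc around $v$. Join the strands coming from $\partial D$ to $v$. The other strands ending on the small disc can be closed up inside it into contractible circles. This draws $M_D^*$ across $M$.
\end{proof}

Call a connected map \emph{small} if it is plane and has at most two odd faces. If it has two, collapsing both sides of a shortest curve separating them shows that it is equivalent to an odd cycle. If it has none, and has an edge, smoothing all vertices of its dual gives disjoint circles, one of which we may regard as $K_2^*$. So it is equivalent to $K_2$. As noted in~\cite{GGV}, small maps thus form, up to equivalence, the chain
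\begin{equation}\label{eq:chain}
K_1\to K_2\to\cdots\to C_5\to C_3\to C_1 ,
\end{equation}
which is well-quasi-ordered. A connected map that is not small is \emph{reduced} if no equivalent connected map has fewer edges.

\begin{lemma}\label{lem:reduced}
Let $M$ be reduced, and let a disc $D$ contain a vertex $v$ of $M^*$ and no other odd vertex. Then $D$ has perimeter at least $\deg v$, with equality only if it contains no other vertex.
\end{lemma}
\begin{proof}
Suppose that $|\partial D|\le\deg v$. Choose a disc $D'\subseteq D$ containing $v$ and of least perimeter, with $D'=D$ if possible. Its perimeter is positive, since otherwise $M$ would be small. By Lemma~\ref{lem:collapse}, $M_{D'}$ is equivalent to $M$. Its dual has a smaller sum of degrees unless $|\partial D'|=\deg v$ and $v$ is the only vertex in $D'$. So both of these hold, and $D'=D$.
\end{proof}

In particular, no loop of $M^*$ bounds an empty disc. If $M$ has at least two edges, then $M^*$ also has no vertex of degree two, as we see by enclosing such a vertex together with a neighbour.

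\subsection{Filling faces}

Let $M$ be a reduced map with at least two edges. We \emph{fill} each face of degree $m\ge5$ as follows. Let $Q_0$ be its boundary walk. Draw nested cycles $Q_1,\dots,Q_m$ of length $m$ inside it, and join corresponding vertices of consecutive ones. Inside $Q_m$, whose vertices we number $0,\dots,m-1$, place a \emph{hub} and join it to the even-numbered vertices. All new faces are quadrilaterals, except for one triangle at the hub if $m$ is odd.

The \emph{centre} of the filling is this triangle if $m$ is odd, and any one face at the hub if $m$ is even. In the even case we give the centre label $m$. All other quadrilaterals, old or new, get label $0$. Call the resulting map $\hat M$. Removing small discs around the odd vertices of $\hat M^*$ leaves a cellular diagram $X(M)$, with one or three ends on each boundary component. (If there are no odd faces, the surface is closed.)

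\begin{lemma}\label{lem:tight}
The diagram $X(M)$ is tight.
\end{lemma}
\begin{proof}
Consider the following property of an embedded graph: a disc of perimeter at most four that contains no odd vertex either contains no vertex at all, or has perimeter four and contains a single vertex, of degree four. By Lemma~\ref{lem:reduced}, $M^*$ has this property. We obtain $\hat M^*$ by repeatedly drawing a small circle around a vertex $v$ of degree at least five, and finally replacing each such $v$ by a cycle around the hub. We check that each step preserves the property. Let $D$ be a disc as in the property.

When a circle is added, $D$ does not contain $v$. If $\partial D$ misses the circle, nothing changes. Otherwise $\partial D$ meets the old graph at most twice, so $D$ contains no old vertex. Either $D$ misses the old graph, or it contains one arc of the circle and one arc of the old graph. These arcs cross at most once, since no loop at $v$ bounds an empty disc.

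In the last step, nothing changes unless $\partial D$ passes through the region of a hub. In that case it traces a closed walk of length at most four through the hub. Such a walk consists of backtracks or goes around a single face at the hub, so $D$ contains at most that face.
\end{proof}

\begin{lemma}\label{lem:unfill}
Let $M$ and $N$ be reduced maps with at least two edges. Suppose that $\hat N^*$ is drawn across $\hat M$, and that for each face of $N$ of degree $m\ge5$ the vertex of $\hat N^*$ at its centre lies in a face of $M$ of degree at least $m$. Then $M\to N$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:across} we may assume that the drawing has no circles. Thicken $\hat N$ to a ribbon graph whose faces are small discs around the vertices of $\hat N^*$. Then $M\subseteq\hat M$ lies in this ribbon graph, with its vertices in vertex discs and each edge running through exactly one band. Collapse the vertex discs and bands that belong to $N$ onto the vertices and edges of $N$. Let $L$ be the union of $N$ and the image of $M$.

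Every walk in $L$ projects along the ribbon graph to a walk of the same length in $\hat N$. Let $z$ be a filled face of $N$, of degree $m$, and let $o$ be the vertex of $\hat N^*$ at its centre. A closed walk of $L$ in $z$ that does not wind around $o$ has even length, because the other faces of the filling are quadrilaterals.

It follows that the image of $M$ meets $N$. Otherwise $M$ would lie inside one face of $N$, so it would be plane with at most two odd faces. Thus $L$ is connected and contains $N$, and so is a map on the same surface. Pulling $L^*$ back along the collapse draws it across $M$, whence $M\to L$.

Let $D$ be a disc whose boundary runs just inside that of $z$. It has perimeter $m$ with respect to $L^*$. It contains the vertex $v$ of $L^*$ whose face contains $o$, and its other vertices are even. Let $D'\subseteq D$ be a disc containing $v$. Its boundary traces a closed walk in $L$ winding once around $o$. We claim that this walk has length at least $m$.

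If the walk avoids $N$, then it is a walk in $M$, and the faces that it encloses are faces of $M$. The one containing $o$ has degree at least $m$ and the others are even, so the claim follows from Lemma~\ref{lem:reduced}. If the walk meets $N$, then its projection to the filling meets $Q_0$ and winds around $o$. Either the projection reaches $Q_m$, or it goes around the cylinder between $Q_0$ and $Q_m$. In both cases its length is at least $m$.

By Lemma~\ref{lem:collapse}, $L\to L_D$. Doing this in every filled face gives $L\to N$, since the unfilled faces of $N$ are already faces of $L$.
\end{proof}

\subsection{Characterization of well-quasi-ordered sets of maps}

\begin{theorem}\label{thm:main}
Let $\mathcal C$ be a set of maps. Every infinite sequence $M_1,M_2,\dots$ in $\mathcal C$ contains a pair $i<j$ with $M_j\to M_i$ if and only if $\eg$ and $\mu$ are bounded on $\mathcal C$.
\end{theorem}
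\begin{proof}
If either parameter is unbounded, a sequence along which it strictly increases is bad, by Lemma~\ref{lem:mu}. Suppose then that both are bounded.

Consider first a sequence of connected maps $M_j$ that are not small. We may assume that they are reduced, have at least two edges, lie on the same surface, and have the same number of odd faces. Number the odd faces of each. Passing to a subsequence, we may assume that for each $s$ the degree of the $s$th odd face is non-decreasing in $j$, and is either constant or always at least five.

Identify the surfaces of the diagrams $X(M_j)$, and their ends, so that the $s$th boundary component corresponds to the $s$th odd face. By Lemma~\ref{lem:tight} and Theorem~\ref{thm:diagrams}, $X(M_j)\Rightarrow X(M_i)$ for some $i<j$. (If there are no odd faces, we first remove one crossing from each diagram to create a boundary.)

Restoring the odd vertices, we obtain a drawing of $\hat M_i^*$ across $\hat M_j$. The centre of a filled face of $M_i$ of degree $m$ lies in a face of $M_j$ of degree at least $m$. For even $m$ this holds because of the labels, and for odd $m$ because of the numbering. By Lemma~\ref{lem:unfill}, $M_j\to M_i$.

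Now let the maps be arbitrary. A map $M$ has at most $\eg(M)+\mu(M)$ components that are not small, and each has at most $\mu(M)+2$ odd faces. The union of its small components, if there are any, is equivalent to a single member of~\eqref{eq:chain}. Indeed, each maps to the highest of them, and two copies of a vertex, an edge or a cycle fold onto one by gluing corresponding vertices and then duplicate edges.

Up to equivalence, the members of $\mathcal C$ are therefore disjoint unions of boundedly many components taken from well-quasi-ordered sets. Homomorphisms of the components combine to a homomorphism of the union, and the theorem follows.
\end{proof}

By Lemma~\ref{lem:mu}, both parameters are bounded on $\cF(B)=\{M: M\to B\}$. This answers the question of~\cite[Section 4.5]{GGV}.

\begin{corollary}
For every map $B$, the set $\cF(B)$ contains no infinite antichain and no infinite chain $M_1<M_2<\cdots$.
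\end{corollary}

In a well-quasi-ordered set of maps there are finitely many pairwise incomparable members such that every member maps to one of them, since otherwise one could build a bad sequence. This gives two further consequences.

\begin{corollary}\label{cor:finite}
\begin{enumerate}[label=(\roman*),nosep]
\item Every core $B$ covers only finitely many cores, and every map $M<B$ has a homomorphism to one of them.
\item For every map $F$ and all $g,k\ge0$, there are finitely many maps $D_1,\dots,D_r$ such that every map $M$ with $\eg(M)\le g$ and $\mu(M)\le k$ satisfies
\[F\not\to M\quad\Longleftrightarrow\quad M\to D_s\ \text{ for some } s.\]
\end{enumerate}
\end{corollary}
\begin{proof}
For (i), apply the preceding remark to the set of cores $M<B$. For (ii), apply it to the set of maps $M$ with $\eg(M)\le g$, $\mu(M)\le k$ and $F\not\to M$. If $M\to D_s$, then $F\not\to M$, because $F\not\to D_s$.
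\end{proof}

Part (i) shows that every non-trivial interval has a gap at its top, and so recovers the theorem of~\cite{GGV} that no interval is dense. Our argument gives no bound on the size of the maps in Corollary~\ref{cor:finite}, which leaves the following question.
\begin{quote}
Can the maps $D_1,\dots,D_r$ be computed from $F$, $g$ and $k$?
\end{quote}

\end{document}
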